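\documentclass[12pt,oneside]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Dirac}[1][A]{\mathcal D_{#1}}
\newcommand{\pP}{\mathcal P}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\euv}[1]{\mathbf{e}_{#1}}
\newcommand{\ipd}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
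\newcommand{\norm}[1]{\lVert{#1}\rVert}

\title{On mirror symmetry and the absence of zero modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elton proved that a Weyl-Dirac operator on $\R^3$ has no zero mode if its
magnetic field is parallel to a conformal Killing field $X$ with
$X.\Curl X=0$. We give a short, self-contained proof. Every such magnetic
field has a plane of mirror symmetry, and the divergence theorem forces
a zero mode to vanish on that plane.
\end{abstract}

\section{Introduction}

Let $A$ be a smooth real vector field on $\R^3$, the magnetic potential,
and let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices.
The associated Weyl-Dirac operator is
\[
\Dirac=\sigma.(-\ri\nabla-A).
\]
By a \emph{zero mode} we mean a non-zero $\psi\in L^2(\R^3,\C^2)$ with
$\Dirac\psi=0$ in the sense of distributions; this includes every null
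vector of the self-adjoint realisation of $\Dirac$. Since
$\Dirac[A+\nabla f](e^{\ri f}\psi)=e^{\ri f}\Dirac\psi$ for smooth real $f$,
we are free to replace $A$ by any smooth potential with the same magnetic
field $B=\Curl A$.

Interest in zero modes goes back to the work of Fr\"ohlich, Lieb and Loss
on the stability of atoms in magnetic fields (\cite{FLL}). Loss and Yau
found the first example (\cite{LY}), and larger families followed
(\cite{AMN}, \cite{ES}). In the opposite direction, zero modes are absent
for generic fields in $L^{3/2}$ (\cite{BE}) and for fields whose $L^{3/2}$
norm lies below an explicit threshold (\cite{FL}).

Elton found an obstruction which is insensitive to the strength of the
field. Recall that a vector field $X$ on $\R^3$ is a \emph{conformal Killing
field} if
\begin{equation}
\label{eq:cKf}
\nabla_iX_j+\nabla_jX_i=2\lambda\,\delta_{ij},
\qquad\text{where }\lambda=\tfrac13\Div X.
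\end{equation}
Our purpose is to give a simpler proof of his result, \cite[Theorem 1.1]{E}.

\begin{thm}[Elton]
\label{thm:main}
Let $X\not\equiv0$ be a conformal Killing field on $\R^3$ with
$X.\Curl X=0$. If $A$ is smooth and $X\times\Curl A=0$ everywhere,
then $\Dirac$ has no zero mode.
\end{thm}

The proof in \cite{E} is built on a derivative of spinors along $X$.
Commutator identities give a weighted norm identity; after cutting off
at infinity and near the zeros of $X$, this shows that the derivative
annihilates $\abs{X}^{-1}\psi$ for any zero mode $\psi$. A holonomy
calculation around the closed integral curves then yields a contradiction.
Mederski has recently obtained a version of this obstruction for bounded
measurable axisymmetric poloidal potentials (\cite[Theorem 1.3(a)]{M}),
which corresponds to the case where $X$ is a rotation about an axis.
We know of no proof of the full theorem other than that in \cite{E}.

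We replace the continuous symmetry generated by $X$ with a single
reflection. Given a plane $\pP$ with unit normal $\bfn$, place the origin
on $\pP$ and let $R\bfx=\bfx-2(\bfn.\bfx)\bfn$. We call $B$
\emph{mirror symmetric} in $\pP$ if
\begin{equation}
\label{eq:mirror}
B(R\bfx)=-RB(\bfx),\qquad\bfx\in\R^3.
\end{equation}
The minus sign appears because $B$ is an axial vector: \eqref{eq:mirror}
says that the corresponding $2$-form is invariant under $R$.

\begin{thm}
\label{thm:mirror}
If $A$ is smooth and $\Curl A$ is mirror symmetric in some plane,
then $\Dirac$ has no zero mode.
\end{thm}

The fields in Theorem \ref{thm:main} all turn out to be mirror symmetric.
Theorem \ref{thm:mirror} applies to many others, and gives the following
strengthening of \cite[Corollary 1.2]{E}.

\begin{cor}
\label{cor:local}
On any bounded set, any smooth potential agrees with some
$A\in C^\infty_0$ such that $\Dirac[tA]$ is free of zero modes for every
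$t\in\R$.
\end{cor}

\begin{rem}
\label{rem:credit}
The mechanism behind Theorem \ref{thm:mirror}, Green's formula on one half
of a symmetric space followed by unique continuation, is that of the
\emph{invertible double} of a Dirac operator on a compact manifold with
boundary (see \cite[Chapter 9]{BW} and \cite{BLZ}). What we add is the
observation that Elton's operators are doubles of this kind.
The normal forms and the conserved quantity in Section \ref{sec:cKf} appear
in \cite[Section 4]{E}, and the unique continuation property in Section
\ref{sec:ucp} is classical. All three are proved here.
\end{rem}

The proof has three steps. Section \ref{sec:cKf} supplies two facts about
$X$, from which Proposition \ref{prop:field} deduces that $B$ has a mirror
plane. In Proposition \ref{prop:flux} we pair a zero mode $\psi$ with its
mirror image to form an integrable, divergence free current. Its normal
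component on the mirror is $\abs{\psi}^2$, so $\psi$ vanishes there.
Proposition \ref{prop:ucp} then gives $\psi\equiv0$. The steps involving
spinors make no reference to $X$, so the commutator identities, the
cut-offs near the zeros of $X$ and the holonomy calculation all disappear.
Beyond calculus, the only result used without proof is elliptic regularity:
for smooth $A$, every distributional solution of $\Dirac\psi=0$ is smooth.

\subsubsection*{Notation}

We follow the conventions of \cite{E}. A dot is the scalar product in
$\R^3$, $\ipd{\cdot}{\cdot}$ is the inner product in $\C^2$,
$\nabla_X=X.\nabla$, and repeated indices are summed. The Pauli matrices
are Hermitian and satisfy
\begin{equation}
\label{eq:Pauli}
(\sigma.\bfa)(\sigma.\bfb)=\bfa.\bfb+\ri\,\sigma.(\bfa\times\bfb).
\end{equation}

\section{Conformal Killing fields}
\label{sec:cKf}

In this section $X$ is as in Theorem \ref{thm:main}.

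\begin{lem}
\label{lem:forms}
In suitable Cartesian coordinates $X$ is a constant multiple of one of
\[
\bfx,\qquad \euv3,\qquad (x_3,0,-x_1),\qquad
x_3\bfx+\bigl(\nu-\tfrac12\abs{\bfx}^2\bigr)\euv3\quad(\nu\in\R).
\]
\end{lem}

\begin{proof}
Differentiating \eqref{eq:cKf} and permuting the indices gives
\begin{equation}
\label{eq:second}
\nabla_i\nabla_jX_k
=\delta_{jk}\nabla_i\lambda+\delta_{ik}\nabla_j\lambda-\delta_{ij}\nabla_k\lambda,
\end{equation}
so $\Delta X=-\nabla\lambda$. Applying $\Delta$ to \eqref{eq:cKf} now gives
$\nabla_i\nabla_j\lambda=-\delta_{ij}\Delta\lambda$, whose trace shows
$\Delta\lambda=0$. Thus $\lambda=b_0+\bfc.\bfx$ is affine. By
\eqref{eq:second}, and \eqref{eq:cKf} at the origin,
\[
X=\bfa+b_0\bfx+\bfb\times\bfx+(\bfc.\bfx)\bfx-\tfrac12\abs{\bfx}^2\bfc
\]
for some $\bfa,\bfb\in\R^3$. Hence $\Curl X=2(\bfb+\bfc\times\bfx)$ and
\[
0=X.\Curl X
=2\,\bfa.\bfb+2(\bfa\times\bfc+b_0\bfb).\bfx+(\bfb.\bfc)\abs{\bfx}^2,
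\]
so that $\bfa.\bfb=\bfb.\bfc=0$ and $\bfa\times\bfc=-b_0\bfb$.

If $\bfb=\bfc=0$ then $X$ is constant or equals $b_0(\bfx-\bfx_0)$ for
some $\bfx_0$. If $\bfc=0\neq\bfb$ then $b_0=0$ and $\bfa\perp\bfb$, so
$X=\bfb\times(\bfx-\bfx_0)$; this is the third form. If $\bfc\neq0$ then,
as $\bfb\perp\bfc$, there is a point where $\lambda$ and $\Curl X$ both
vanish. With that point as origin we have $b_0=0$ and $\bfb=0$, so
$\bfa\times\bfc=0$; this is the fourth form.
\end{proof}

In particular $\Omega=\{\bfx:X(\bfx)\neq0\}$ is dense in $\R^3$. Now let
$B$ be a smooth vector field with $\Div B=0$ and $X\times B=0$. The function
$h=\abs{X}\,(X.B)$ is continuous on $\R^3$, smooth on $\Omega$ and zero
outside $\Omega$, while
\begin{equation}
\label{eq:Bh}
B=h\,\abs{X}^{-3}X\quad\text{on }\Omega.
\end{equation}

\begin{lem}
\label{lem:h}
If $X$ is everywhere tangent to a line or circle $\Gamma$, then $h$ is
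constant on $\Gamma$. (Zeros of $X$ on $\Gamma$ are allowed.)
\end{lem}

\begin{proof}
By \eqref{eq:cKf} we have $\nabla_X\abs{X}^2=2\lambda\abs{X}^2$, so
$\Div(\abs{X}^{-3}X)=0$ on $\Omega$. Taking the divergence of
\eqref{eq:Bh} then gives $\nabla_Xh=0$ on $\Omega$. The restriction of $h$
to $\Gamma$ is therefore locally constant wherever it is non-zero.
As it is continuous and $\Gamma$ is connected, it is constant.
\end{proof}

\section{Symmetries}
\label{sec:symm}

We first find a mirror for the magnetic field.

\begin{prop}
\label{prop:field}
Under the hypotheses of Theorem \ref{thm:main}, $B=\Curl A$ is mirror
symmetric in some plane.
\end{prop}

\begin{proof}
We may take $X$ to be one of the four fields in Lemma \ref{lem:forms}.
If $X=\bfx$ then $h$ is constant on each line through the origin, and
$h(0)=0$. So $B\equiv0$ and any plane will do.

Let $R$ be the reflection in the plane $x_3=0$. The other three fields
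satisfy $X(R\bfx)=-RX(\bfx)$, so by \eqref{eq:Bh} and continuity it suffices
to show $h(R\bfx)=h(\bfx)$ whenever $x_3\neq0$. By Lemma \ref{lem:h} we need
only join $\bfx$ to $R\bfx$ by a line or circle tangent to $X$.

For $X=\euv3$ use the vertical line through $\bfx$. For $X=(x_3,0,-x_1)$
use the circle through $\bfx$ about the $x_2$-axis. For the last field use
the $x_3$-axis if it contains $\bfx$. Otherwise work in the plane containing
$\bfx$ and this axis, with Cartesian coordinates $(s,z)$, where $z=x_3$ and
the axis is $s=0$. The field $X$ is tangent to this plane, with components
$\bigl(sz,\ \nu+\frac12(z^2-s^2)\bigr)$. Choose $\kappa\in\R$ so that
\[
G=s^2+z^2-2\kappa s+2\nu
\]
vanishes at $\bfx$. Then $\{G=0\}$ is a circle through $\bfx$ and $R\bfx$,
and it is tangent to $X$ because $\nabla_XG=zG$.
\end{proof}

From here on $X$ plays no role. The next result is the heart of the proof.

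\begin{prop}
\label{prop:flux}
If $A$ is smooth and $B=\Curl A$ is mirror symmetric in $\pP$, then any zero
mode $\psi$ of $\Dirac$ vanishes on $\pP$.
\end{prop}

\begin{proof}
The potential $RA(R\bfx)$ has curl $-RB(R\bfx)=B(\bfx)$. Averaging it with
$A$ is therefore a change of gauge, which leaves $\abs{\psi}$ unaltered.
So we may assume $A(\bfx)=RA(R\bfx)$. Set
\[
\phi(\bfx)=(\sigma.\bfn)\,\psi(R\bfx).
\]
By \eqref{eq:Pauli} we have
$(\sigma.R\bfv)(\sigma.\bfn)=-(\sigma.\bfn)(\sigma.\bfv)$ for all $\bfv$, so
\[
\Dirac\phi(\bfx)=-(\sigma.\bfn)(\Dirac\psi)(R\bfx)=0.
\]
Consider the smooth current $J$ with components
$J_k=\ipd{\psi}{\sigma_k\phi}$. It is integrable, since $\psi,\phi\in L^2$,
and
\[
\Div J=\ipd{\sigma.\nabla\psi}{\phi}+\ipd{\psi}{\sigma.\nabla\phi}
=\ipd{\ri\,\sigma.A\,\psi}{\phi}+\ipd{\psi}{\ri\,\sigma.A\,\phi}=0.
\]
Moreover $(\sigma.\bfn)^2=1$ and $R$ fixes each point of $\pP$, so
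\[
\bfn.J=\abs{\psi}^2\quad\text{on }\pP.
\]
Take $0\le\eta\in C^\infty_0(\R^3)$ with $\eta(0)=1$, and let
$\eta_\rho(\bfx)=\eta(\bfx/\rho)$. The divergence theorem for $\eta_\rho J$
on the half-space $\bfn.\bfx<0$ gives
\[
\int_{\pP}\eta_\rho\,\abs{\psi}^2
=\int_{\bfn.\bfx<0}J.\nabla\eta_\rho
\le\rho^{-1}\norm{\nabla\eta}_{L^\infty}\norm{J}_{L^1}.
\]
Letting $\rho\to\infty$ and using Fatou's lemma we get
$\int_{\pP}\abs{\psi}^2=0$.
\end{proof}

\section{Unique continuation}
\label{sec:ucp}

The following is a special case of the standard unique continuation property
of Dirac operators (see \cite[Chapter 8]{BW}). For completeness we include
the usual argument, by Carleman's method.

\begin{prop}
\label{prop:ucp}
Let $A$ be smooth. If $\Dirac\psi=0$ on $\R^3$ and $\psi$ vanishes on a plane,
then $\psi\equiv0$.
\end{prop}

\begin{proof}
Let $u$ equal $\psi$ on one side of the plane and $0$ on the other; it is
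enough to show $u\equiv0$ for either choice of side. As $\psi$ vanishes on the
plane, $\Dirac u=0$ in the sense of distributions, so $u$ is smooth.
Move the origin so that $u$ vanishes near it, and write $\bfx=e^t\theta$ with
$(t,\theta)\in\R\times\Sph^2$. The operator
$K=-\ri\,\sigma.(\bfx\times\nabla)$ acts only in $\theta$ and is symmetric in
$L^2(\Sph^2,\C^2)$. By \eqref{eq:Pauli},
$(\sigma.\bfx)(\sigma.\nabla)=\partial_t-K$, so
\begin{equation}
\label{eq:polar}
\abs{(\partial_t-K)u}=\abs{\bfx}\,\abs{A}\,\abs{u}.
\end{equation}

Fix $T\in\R$. For $\tau>0$ put $g(t)=\frac12\tau(t-T)^2$ and $L=K+g'(t)$.
Let $(\cdot,\cdot)$ and $\norm{\cdot}$ refer to
$L^2(\R\times\Sph^2,\rd t\,\rd\theta)$. For smooth compactly supported $w$,
an integration by parts in $t$ gives
\begin{equation}
\label{eq:Carleman}
\norm{(\partial_t-L)w}^2\ge-2\re(\partial_tw,Lw)=(w,g''w)=\tau\norm{w}^2.
\end{equation}
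Take $w=e^g\chi u$, where $\chi(t)$ is smooth, equal to $1$ for $t\le T-1$ and
equal to $0$ for $t\ge T$. Then
$(\partial_t-L)w=e^g\chi\,(\partial_t-K)u+e^g\chi'u$, so \eqref{eq:polar} and
\eqref{eq:Carleman} give
\[
(\sqrt\tau-M)\,\norm{e^g\chi u}\le\norm{e^g\chi'u},
\qquad M=\sup_{\abs{\bfx}\le e^T}\abs{\bfx}\,\abs{A(\bfx)}.
\]
Now $g\ge\tau/2$ for $t\le T-1$, while $g\le\tau/2$ on the support of $\chi'$.
For $\tau>M^2$ we therefore have
\[
(\sqrt\tau-M)\,\norm{\mathbf 1_{\{t\le T-1\}}u}\le\norm{\chi'u}.
\]
Letting $\tau\to\infty$ shows $u=0$ for $t\le T-1$, and $T$ was arbitrary.
\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:mirror}]
If $\Curl A$ is mirror symmetric in a plane, a zero mode would vanish on that
plane by Proposition \ref{prop:flux}, and hence everywhere by Proposition
\ref{prop:ucp}. This proves Theorem \ref{thm:mirror}. By Proposition
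\ref{prop:field}, Theorem \ref{thm:main} is a special case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Multiply the given potential by a cut-off equal to $1$ on the given set,
obtaining $A_0\in C^\infty_0$. Choose a plane which has the support of the
cut-off strictly on one side, let $R$ be the reflection in it, and put
$A(\bfx)=A_0(\bfx)+RA_0(R\bfx)$. Then $A=A_0$ on the given set, and
$\Curl(tA)$ is mirror symmetric for every $t\in\R$.
\end{proof}

\end{document}
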